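\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Slap maps and contracting billiards in polytopes]{Spectral decomposition of slap maps and contracting billiards in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

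\begin{abstract}
The slap map of a convex polytope sends a boundary point to the other end of its inward normal chord. From dimension three on, it is in general not uniformly expanding. We prove that it has finitely many ergodic absolutely continuous invariant probabilities, which attract almost every orbit and mix exponentially up to a period. This holds for every polytope satisfying an analogue of the planar condition that no parallel sides face each other. We obtain the same description, in terms of SRB measures, for the billiard in almost every polytope with any prescribed analytic contracting reflection law, such as $\sin\theta'=\lambda\sin\theta$.
\end{abstract}

\maketitle

\section{Introduction}

In a contracting billiard, each collision leaves the velocity closer to the normal than a specular reflection would. The extreme case, in which the particle always leaves along the normal, is the slap map of Markarian, Pujals and Sambarino~\cite{MPS}. For polygons the statistics of these systems are known. If no parallel sides face each other, the slap map is a piecewise expanding interval map, and so has finitely many ergodic absolutely continuous invariant probabilities (acip's). Del Magno, Lopes Dias, Duarte and Gaiv\~ao~\cite{slap} counted them for triangles and regular polygons. Extending~\cite{CMP}, they later proved that for every increasing $C^2$ contracting law the billiard in such a polygon has finitely many ergodic Sinai--Ruelle--Bowen (SRB) measures, with basins of full measure and exponentially mixing components~\cite{ETDS}. For a prescribed law, this settles the finiteness conjecture of Palis~\cite{Palis} among polygons. Here we take up the same question for polytopes of any dimension.

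Let $d\ge2$, and let $\PP_{d,N}$ be the set of convex polytopes
\[
P=\{x\in\Rr^d:\ \eta_i\cdot x\ge b_i,\ 1\le i\le N\}
\]
with nonempty interior and exactly $N$ facets $F_i$. The $\eta_i$ are the inward unit normals. We write $H_i$ for the hyperplane of $F_i$ and $F_i^\circ$ for its relative interior. The set $\PP_{d,N}$ is open in $\Lambda_0=(\Ss^{d-1})^N\times\Rr^N$, which gives it a topology and a Lebesgue measure. A \emph{contracting law} is a function $f\colon[0,\pi/2]\to\Rr$ with $f(0)=0$ and Lipschitz constant less than $1$. A particle reaching $F_i^\circ$ with unit velocity $v=-\cos\theta\,\eta_i+\sin\theta\,u$, where $u\perp\eta_i$, leaves with velocity
\begin{equation}\label{eq:law}
R_iv=\cos f(\theta)\,\eta_i+\sin f(\theta)\,u .
\end{equation}
The billiard map $\Phi=\Phi_{f,P}$ takes one outgoing pair $(x,v)$ to the next. Its phase space is the union of the \emph{beams} $F_i^\circ\times\{v\}$ with $v\cdot\eta_i>0$. For $f=0$, its restriction to the beams $F_i^\circ\times\{\eta_i\}$ is the \emph{slap map} $\psi_P$ of $\partial P$.

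The map $\Phi$ contracts velocities, and sends each beam, piece by piece and affinely, into other beams. Beams therefore play the role of unstable leaves. An invariant probability is called \emph{SRB} if its conditional measures on beams are absolutely continuous and the beams are expanded exponentially along almost every orbit.

\begin{defn}\label{def:spectral}
The map $\Phi$ has a \emph{finite spectral decomposition} if
\begin{enumerate}
\item it has finitely many ergodic SRB measures, and every invariant probability with absolutely continuous conditional measures on beams is a convex combination of them;
\item their basins have positive Lebesgue measure and cover almost every point of every beam;
\item each of them is the average of $k\ge1$ measures that are cyclically permuted by $\Phi$, and for each of these $\Phi^k$ has exponential decay of correlations for H\"older observables.
\end{enumerate}
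\end{defn}

The closest earlier work for $d\ge3$ is that of Duarte, Gaiv\~ao and Soufi~\cite{DGS}. They proved uniform hyperbolicity for polytopes in general position when the polytope is obtuse or the law is close to the specular one, but did not construct SRB measures. Two difficulties stand in the way. First, near an acute edge an orbit of the slap map can bounce arbitrarily many times with no expansion along the edge. Every simplex has such an edge. Thus Tsujii's theorem on expanding piecewise affine maps~\cite{Tsujii} does not apply even to tetrahedra. Second, the general theory of piecewise hyperbolic maps~\cite{Chernov,BG} assumes a bound on the complexity of the singularities. Such a bound is hard to verify in high dimension~\cite{Szasz}, and without it the conclusions can fail even for expanding maps~\cite{Tsujii2,Buzzi}.

Our first theorem needs no genericity. A \emph{surrounded section} of $P$ is a proper affine subspace of $\Rr^d$, together with a set of facets that meet it, whose normals are parallel to it and have the origin in their convex hull. For a polygon, this is a common perpendicular of two parallel sides. There is no surrounded section if any $d$ normals are linearly independent, as they are in a simplex.

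\begin{theorem}\label{thm:slap}
Let $P$ be a convex polytope in $\Rr^d$ with no surrounded section. Then $\Phi_{0,P}$ has a finite spectral decomposition. In particular, $\psi_P$ has finitely many ergodic acip's. Their densities are bounded, their basins cover almost all of $\partial P$, and each has finitely many exponentially mixing components.
\end{theorem}

The hypothesis cannot be dropped: the slap map of a prism has a continuum of invariant sections.

In the other two theorems the law is given and the polytope is typical. Call a law \emph{analytic} if it extends to an odd $2\pi$-periodic real-analytic function with $|f'|<1$. Examples are $f=0$, the finite sums $\sum a_k\sin k\theta$ with $\sum k|a_k|<1$, and the conformally symplectic laws $\sin f(\theta)=\lambda\sin\theta$, $0<\lambda<1$ (cf.~\cite{BFL}).

\begin{theorem}\label{thm:analytic}
Let $f$ be an analytic contracting law. For every $P$ in an open subset of full measure of $\PP_{d,N}$, the map $\Phi_{f,P}$ has a finite spectral decomposition. So does $\Phi_{f',P'}$, for all $P'$ close to $P$ and all contracting laws $f'$ uniformly close to $f$.
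\end{theorem}

The linear law of~\cite{MPS,AMS} is not analytic in this sense. We can treat it in a range that does not depend on $P$ or $d$.

\begin{theorem}\label{thm:linear}
Let $f_\lambda(\theta)=\lambda\theta$. For every $(P,\lambda)$ in an open subset of full measure of $\PP_{d,N}\times(0,1/3)$, the map $\Phi_{f_\lambda,P}$ has a finite spectral decomposition.
\end{theorem}

We do not know whether Theorem~\ref{thm:linear} holds for $\lambda\ge1/3$, nor whether Theorem~\ref{thm:analytic} holds for every smooth law.

All three theorems are reduced to one finite-time condition on thin beams, a relative of the boundary pressure condition of~\cite{BM}. It yields a spectral gap on a space in the spirit of~\cite{DL,AS}, and we verify it by an entropy argument. For slap maps we adapt an idea of Tsujii~\cite{Tsujii}: the directions from which many pieces accumulate on a singular point are themselves expanded. For other laws we show that typically no invariant measure charges the singularities. Earlier genericity results of this kind~\cite{Cowieson,Carrand} use infinite-dimensional families of perturbations. We have only the finitely many parameters of the polytope, and we replace local perturbations by analytic continuation to a configuration of nearly parallel hyperplanes.

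Section~\ref{sec:prelim} describes the branches of $\Phi$ and states the condition on thin beams. Section~\ref{sec:spectral} derives the spectral decomposition from it, and Section~\ref{sec:entropy} gives a criterion for it. Theorem~\ref{thm:slap} is proved in Section~\ref{sec:slap}, and Theorems~\ref{thm:analytic} and~\ref{thm:linear} in Section~\ref{sec:generic}.

\section{Contracting Billiards in Polytopes}\label{sec:prelim}

We put $m=d-1$ and write $|D|$ for the $m$-dimensional volume of a subset $D$ of a facet. The letters $C>0$ and $\vartheta\in(0,1)$ denote constants that may change from line to line.

\subsection{Reflection laws}
It is useful to reflect all velocities, not only the incoming ones. Extend $f$ to $[0,\pi]$ so that $f(\pi)=0$ and the Lipschitz constant $\lambda$ stays below $1$. The extension has no effect on the billiard, and until Section~\ref{sec:generic} we take $f(\pi-\theta)=f(\theta)$. Then~\eqref{eq:law} defines $R_i$ on the whole sphere:
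\begin{equation}\label{eq:R}
R_iv=\cos f(\theta)\,\eta_i+\rho(\theta)\bigl(v-(v\cdot\eta_i)\eta_i\bigr),\qquad \rho(\theta)=\frac{\sin f(\theta)}{\sin\theta},
\end{equation}
where the \emph{incidence angle} $\theta$ is given by $\cos\theta=-v\cdot\eta_i$. In polar coordinates, $R_i$ stretches by $|f'|$ in the radial direction and by $|\rho|$ in the others. Since $|f(\theta)|\le\lambda\min(\theta,\pi-\theta)$, both factors are at most $\kappa=\sin(\lambda\pi/2)<1$. So $R_i$ is a $\kappa$-contraction for the spherical distance. In particular, a sequence of letters $(i_t)_{t\in\Zz}$ determines a unique sequence of velocities with $v_t=R_{i_t}v_{t-1}$.

\subsection{Branches}
Let $c=\frac12\min_{[0,\pi/2]}\cos f$. A \emph{state} is a pair $s=(i,v)$ with $v\cdot\eta_i\ge c$. The states form a compact set $S$, and after one collision every orbit lies in the corresponding beams.

Given a state $s=(i_0,v_0)$ and a word $w=(i_1,\dots,i_n)$, put $v_t=R_{i_t}v_{t-1}$ and $sw=(i_n,v_n)$. Let $B_t\colon H_{i_{t+1}}\to H_{i_t}$ be the projection along $v_t$. Write $B_{t,n}=B_t\cdots B_{n-1}$, and let $L_{t,n}$ be its linear part. The \emph{weight} of $w$ is
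\[
g(s,w)=\prod_{t=0}^{n-1}\frac{\max(-v_t\cdot\eta_{i_{t+1}},0)}{v_t\cdot\eta_{i_t}} .
\]
When positive, it is the Jacobian of $B_{0,n}$. For an open convex set $D\subset F_{i_0}$ put
\[
D_w=\{y\in F_{i_n}^\circ:\ B_{t,n}y\in F^\circ_{i_t}\text{ for }0<t<n,\ B_{0,n}y\in D\}
\]
if $g(s,w)>0$, and $D_w=\emptyset$ otherwise. This set is open and convex. As $P$ is convex, the points of $D\times\{v_0\}$ with itinerary $w$ are those over $B_{0,n}D_w$, and $\Phi^n$ maps them onto $D_w\times\{v_n\}$. Hence
\begin{equation}\label{eq:mass}
\sum_{|w|=n}g(s,w)|D_w|=|D| .
\end{equation}

Let $|y|_v$ be the length of the component of $y$ orthogonal to $v$. On $\eta_i^\perp$ we have $(v\cdot\eta_i)|y|\le|y|_v\le|y|$. The next lemma is a qualitative form of the expansion found in~\cite{DGS}.

\begin{lemma}\label{lem:nonexp}
For $y\in\eta_{i_n}^\perp$ we have $|L_{0,n}y|_{v_0}\le|y|_{v_n}$. The inequality is strict if $y\neq0$ lies in the span of $\eta_{i_1},\dots,\eta_{i_n}$.
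\end{lemma}

\begin{proof}
Let $y_t=L_{t,n}y$. Then $|y_{t-1}|_{v_{t-1}}=|y_t|_{v_{t-1}}$, and $y_t\cdot v_t=\rho\,y_t\cdot v_{t-1}$ by~\eqref{eq:R}. So
\[
|y_t|^2_{v_t}-|y_{t-1}|^2_{v_{t-1}}=(1-\rho^2)(y_t\cdot v_{t-1})^2\ge0 .
\]
If all these terms vanish, then $y_t$ is orthogonal to $v_{t-1}$ and $v_t$ for $1\le t\le n$. Since $y_t-y_{t-1}$ is parallel to $v_{t-1}$, we get $y_1=\dots=y_n=y$. Thus $y$ is orthogonal to $\eta_{i_1},\dots,\eta_{i_n}$.
\end{proof}

In particular, the maps $L_{t,n}$ and the weights are uniformly bounded. The \emph{alphabet} of an ergodic stationary sequence $(i_t)_{t\in\Zz}$ is the set $I$ of letters that occur with positive probability. We write $V_I$ for the span of the $\eta_i$, $i\in I$.

\begin{lemma}\label{lem:exponent}
For an ergodic stationary sequence with alphabet $I$, almost surely $v_t\in V_I$ for all $t$. There is $\chi>0$ such that almost surely $\|L_{0,n}|_{V_I}\|\le e^{-\chi n}$ for all large $n$.
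\end{lemma}

\begin{proof}
Each reflection multiplies the component of the velocity orthogonal to $V_I$ by $\rho$, so this component is zero. Hence the maps $L_{t,n}$ preserve $V_I$. Their norms on $V_I$ with respect to $|\cdot|_{v_t}$ are submultiplicative and at most $1$. They are less than $1$ once all letters of $I$ have appeared. The subadditive ergodic theorem gives the claim.
\end{proof}

\subsection{Thin beams}
The total weight of the pieces into which $D$ is cut in $n$ steps is
\[
W_n(s,D)=\sum_{|w|=n,\ D_w\ne\emptyset}g(s,w).
\]

\begin{defn}
The pair $(P,f)$ satisfies \emph{Condition~(T)} if there are $n\ge1$ and $\delta>0$ such that $W_n(s,D)\le1/2$ for every state $s=(i,v)$ and every open convex $D\subset F_i$ with $|D|<\delta$.
\end{defn}

\section{Spectral Decomposition}\label{sec:spectral}

\begin{theorem}\label{thm:T}
If $(P,f)$ satisfies Condition~(T), then $\Phi$ has a finite spectral decomposition. Each ergodic SRB measure is bounded above by $\int_S\mathrm{Leb}_{F_i}\otimes\delta_v\,d\bar\nu(i,v)$ for some finite measure $\bar\nu$ on $S$.
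\end{theorem}

We assume (T) throughout this section.

\begin{lemma}\label{lem:growth}
$W_n(s,D)\le C(\vartheta^n+|D|)$ for all $n$, $s$ and $D$.
\end{lemma}

\begin{proof}
If (T) holds at time $n_0$, then $W_{n_0}(s,D)\le\frac12+C|D|$ for every $D$. Applying this to the sets $D_w$ and using~\eqref{eq:mass}, we get $W_{n+n_0}(s,D)\le\frac12W_n(s,D)+C|D|$. Now iterate.
\end{proof}

\subsection{A Banach space}
Consider uniformly bounded families $u=(u_s)_{s\in S}$, where $u_s\in L^\infty(F_i)$ for $s=(i,v)$. Put $u[s,D]=\int_Du_s$ and $Uu=u\circ\Phi$. Then
\begin{equation}\label{eq:U}
U^nu[s,D]=\sum_{|w|=n}g(s,w)\,u[sw,D_w].
\end{equation}
With $\gamma=1-\frac1{2m}$, and suprema over states and open convex sets, define
\begin{gather*}
\|u\|_0=\sup|u[s,D]|,\qquad \|u\|_1=\sup\frac{|u[s,D]|}{|D|^\gamma},\\
\|u\|_2=\sup\frac{|u[(i,v),D]-u[(i,v'),D]|}{\operatorname{dist}(v,v')^{1/2}} .
\end{gather*}
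Let $\BB_0$ be the space of bounded families with $\|u\|_2<\infty$. Let $\BB$ be its closure in the Banach space of all functions of $(s,D)$ for which $\|\cdot\|_1+\|\cdot\|_2$ is finite.

\begin{lemma}\label{lem:sym}
$|u[s,D]-u[s,D']|\le C\|u\|_1|D\triangle D'|^{1/2}$. The unit ball of $\BB$ is totally bounded for $\|\cdot\|_0$.
\end{lemma}

\begin{proof}
We may assume $0<r=|D\triangle D'|\le1$. Cut $H_i$ into cubes of side $r$. At most $Cr^{1-m}$ cubes meet $\partial D\cup\partial D'$, and at most $r^{1-m}$ lie in $D\triangle D'$. Each of these contributes at most $2\|u\|_1r^{m-1/2}$ to the difference, and the other cubes contribute nothing. The second claim follows from the first by the theorems of Blaschke and Arzel\`a--Ascoli.
\end{proof}

\begin{lemma}\label{lem:LY}
For all $n$ we have $\|U^nu\|_0\le C\|u\|_0$ and
\[
\|U^nu\|_1\le C\vartheta^n\|u\|_1+C_n\|u\|_0,\qquad
\|U^nu\|_2\le C\vartheta^n\|u\|_2+C_n\|u\|_1 .
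\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:U} and Lemma~\ref{lem:growth}. By H\"older's inequality and~\eqref{eq:mass},
\[
|U^nu[s,D]|\le\|u\|_1W_n(s,D)^{1-\gamma}|D|^\gamma .
\]
We use this for $|D|\le\vartheta^n$, and the first bound for larger $D$. This gives the second bound.

For the third, let $s=(i,v)$, $s'=(i,v')$ and $r=\operatorname{dist}(v,v')$. Fix $w$, and mark the objects attached to $s'$ with a prime. Suppose that $g\ge g'$, the other case being symmetric. The difference of the two terms of~\eqref{eq:U} is
\begin{multline*}
(g-g')\,u[sw,D_w]+g'\bigl(u[sw,D_w]-u[sw,D'_w]\bigr)\\
+g'\bigl(u[sw,D'_w]-u[s'w,D'_w]\bigr).
\end{multline*}
The first part is at most $C_nr\|u\|_0$. The last is at most $g'(\kappa^nr)^{1/2}\|u\|_2$, and it vanishes if $D'_w=\emptyset$. By Lemma~\ref{lem:growth}, the last parts add up to at most $C\kappa^{n/2}r^{1/2}\|u\|_2$.

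For the middle part, assume $g'>0$. On $F_{i_n}$, the maps $B_{t,n}$ and $B'_{t,n}$ differ by at most $C_nr$. So if $y\in D_w\triangle D'_w$, then for some $t$ the point $B_{t,n}y$ is within $C_nr$ of $\partial F_{i_t}$ (of $\partial D$, if $t=0$). The Jacobian of $B_{t,n}$ is at least $g/C$. Hence $|D_w\triangle D_w'|\le C_nr/g'$, and Lemma~\ref{lem:sym} bounds the middle part by $C_nr^{1/2}\|u\|_1$.
\end{proof}

Fix a large $n$, and give $\BB$ the norm $\|u\|=\|u\|_1+a\|u\|_2$ with a small $a>0$. Then $\|U^nu\|\le\frac12\|u\|+C\|u\|_0$, and the powers of $U$ are bounded. By Hennion's theorem~\cite{Hennion}, this inequality and the total boundedness in Lemma~\ref{lem:sym} imply that the essential spectral radius of $U$ is less than $1$. Therefore
\[
U^k=\sum_{|\zeta|=1}\zeta^k\Pi_\zeta+Q^k,\qquad\|Q^k\|\le C\vartheta^k\qquad(k\ge1),
\]
where the projections $\Pi_\zeta=\lim_k\frac1k\sum_{j<k}\zeta^{-j}U^j$ have finite rank and all but finitely many vanish. Let $\Pi=\sum_\zeta\Pi_\zeta$ and $\mathcal E=\Pi\BB$.

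If a uniformly bounded sequence in $\BB_0$ converges in $\BB$, then it converges weak$^*$ in $L^\infty$ on each beam, and its limit lies in $\BB_0$. So $\Pi_\zeta\BB_0\subset\BB_0$. As $\BB_0$ is dense and $\mathcal E$ is finite-dimensional, $\mathcal E\subset\BB_0$.

By a \emph{smooth} function we mean one given, for each $i$, by a compactly supported $C^\infty$ function on $H_i\times\Ss^{d-1}$.

\begin{lemma}\label{lem:product}
If $\phi$ is smooth and $u\in\BB_0$, then $\|\phi u\|\le C\|\phi\|_{C^d}\|u\|$. If $u\in\mathcal E$, then $u\,\Pi_\zeta\phi\in\mathcal E$ for all $\zeta$, and $\Pi(u\phi)=u\,\Pi\phi$.
\end{lemma}

\begin{proof}
In Cartesian coordinates on $H_i$, let $O_y$ be the orthant $\{x:x_k>y_k\text{ for all }k\}$. Then
\[
(\phi u)[(i,v),D]=\int\partial_1\cdots\partial_m\phi(y,v)\;u[(i,v),D\cap O_y]\,dy .
\]
The sets $D\cap O_y$ are convex, and the first claim follows. If $Uu=\zeta'u$, then $u\,\zeta^{-j}U^j\phi=(\zeta\zeta')^{-j}U^j(u\phi)$. Averaging over $j$ and taking weak$^*$ limits gives $u\,\Pi_\zeta\phi=\Pi_{\zeta\zeta'}(u\phi)$. The other claims follow by summation.
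\end{proof}

\subsection{Proof of Theorem~\ref{thm:T}}
By Lemma~\ref{lem:product}, the algebra generated by all $\Pi_\zeta\phi$, with $\phi$ smooth, is contained in $\mathcal E$. It is finite-dimensional, contains $1$ and is closed under conjugation. So it is spanned by idempotents $e_1,\dots,e_r$ with sum $1$. On the beam of $s$, the idempotent $e_a$ is the indicator of a set $X_a(s)$. The operator $U$ is an automorphism of this algebra, so $Ue_{\tau(a)}=e_a$ for some permutation $\tau$. Define functionals $\mu_a$ by $\Pi\phi=\sum_a\mu_a(\phi)e_a$.

Let $\phi,\phi'$ be smooth, let $k,n\ge0$, and put $b=\tau^{k+n}(a)$. By Lemma~\ref{lem:product}, $u=e_b(\phi-\mu_b(\phi))$ satisfies $\Pi u=0$. So $\|U^k(\phi'\,U^nu)\|\le C\vartheta^n\|\phi\|_{C^d}\|\phi'\|_{C^d}$. Evaluating on the whole beam of a state $s$, we obtain
\begin{equation}\label{eq:corr}
\Bigl|\int_{X_a(s)}\phi'\circ\Phi^k\cdot\bigl(\phi\circ\Phi^{k+n}-\mu_{\tau^{k+n}(a)}(\phi)\bigr)\Bigr|\le C\vartheta^n\|\phi\|_{C^d}\|\phi'\|_{C^d}.
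\end{equation}

Choose $s$ with $|X_a(s)|>0$, and let $\nu$ be the normalized volume on $X_a(s)$. Let $p$ be the order of $\tau$. By~\eqref{eq:corr}, $\Phi_*^{pk+n}\nu\to\mu_{\tau^n(a)}$ weakly as $k\to\infty$. In particular $\mu_a$ is a probability. The measure $\Phi^n_*\nu$ is bounded by a constant times the sum of the volumes on the beams of the states $sw$, with weights $g(s,w)$. By Lemma~\ref{lem:growth} the total weight is bounded. In the limit, $\mu_a$ satisfies the upper bound stated in the theorem.

It follows that $\mu_a$ has absolutely continuous conditional measures on beams. Every $\Phi^n$ is continuous on an open set of full measure in each beam, and hence $\mu_a$-almost everywhere. So $\Phi_*\mu_a=\mu_{\tau(a)}$. Letting $k\to\infty$ along multiples of $p$ in~\eqref{eq:corr} gives
\[
\Bigl|\int\phi'\cdot\phi\circ\Phi^n\,d\mu_a-\mu_a(\phi')\,\mu_{\tau^n(a)}(\phi)\Bigr|\le C\vartheta^n\|\phi\|_{C^d}\|\phi'\|_{C^d}.
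\]
By mollification, exponential decay also holds for H\"older observables. The average $\mu$ of the $\mu_a$ over a cycle of $\tau$ is therefore ergodic and satisfies (3) of Definition~\ref{def:spectral}.

Let $I$ be the alphabet of $\mu$. Almost surely $v\in V_I$, so the component of $x$ orthogonal to $V_I$ is an invariant function, and is constant. Since $\mu$ is absolutely continuous on beams, this forces $V_I=\Rr^d$. By Lemma~\ref{lem:exponent}, $\mu$ is SRB.

By~\eqref{eq:corr}, the sum $\sum_{k<n}(\phi\circ\Phi^k-\mu_{\tau^k(a)}(\phi))$ has $L^2$ norm $O(\sqrt n)$ on $X_a(s)$. Its terms are bounded, so the Borel--Cantelli lemma along the squares shows that it is $o(n)$ almost everywhere. Thus almost every point of $X_a(s)$ lies in the basin of $\mu$. The volume $|X_a(s)|$ is continuous in $s$, because $\|e_a\|_2<\infty$, so this basin has positive Lebesgue measure. Every beam is mapped nonsingularly into finitely many beams over $S$, and (2) follows.

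Finally, an invariant probability that is absolutely continuous on beams is carried by the union of these basins. It is therefore a convex combination of the measures just constructed. This proves (1).\qed

\section{Singular Orbits and Entropy}\label{sec:entropy}

In this section we reduce Condition~(T) to a property of invariant measures on itineraries. Fix $(P,f)$ and a class $\KK$ of pairs. This is either $\{(P,f)\}$ or the class of all pairs with the same $d$ and $N$, laws being compared in the uniform norm.

\subsection{Limit itineraries}
A word is \emph{persistent} if it is the itinerary of an orbit segment for pairs in $\KK$ arbitrarily close to $(P,f)$. Let $\Sigma$ be the subshift of sequences $(i_t)_{t\in\Zz}$ all of whose finite subwords are persistent. Take limits of the corresponding orbit segments. We see that a sequence in $\Sigma$ has $i_t\ne i_{t+1}$, that its velocities satisfy $v_t\cdot\eta_{i_{t+1}}\le0$, and that it has a \emph{chain}: a sequence of points $x_t\in F_{i_t}$ with $x_t=B_tx_{t+1}$.

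Put $\varphi=\log g((i_0,v_0),i_1)$. The \emph{pressure} of an invariant probability $\mu$ on $\Sigma$ is
\[
\pp(\mu)=h(\mu)+\int\varphi\,d\mu .
\]
We call an ergodic $\mu$ \emph{non-grazing} if $\int\varphi\,d\mu>-\infty$. Let $I$ be its alphabet. We say that $\mu$ is \emph{trapped} if the hyperplanes $H_i$, $i\in I$, have a common point. It is \emph{free} if it is not trapped and $V_I=\Rr^d$. For a free measure the chain is almost surely unique, by Lemma~\ref{lem:exponent}.

We treat the two cases together by means of a \emph{model}. This consists of a Euclidean space $\Ee$, covectors $\xi_j$ for $j$ in a set $J$, and vectors $\hat v\in\Ee$ with $\xi_j(\hat v)=\eta_j\cdot v$.
\begin{itemize}
\item For free measures we use the \emph{affine model}. Here $\Ee=\Rr^d\times\Rr$, $J=\{1,\dots,N\}$, $\xi_j(x,x')=\eta_j\cdot x-b_jx'$ and $\hat v=(v,0)$. We call $x'$ the \emph{height}.
\item For trapped measures we use the \emph{conical model}. Here $\Ee$ is the subspace $\{(\eta_j\cdot x)_{j\in I}:x\in\Rr^d\}$ of $\Rr^I$, which is a copy of $V_I$. We take $J=I$, the coordinates as $\xi_j$, and $\hat v=(\eta_j\cdot v)_{j\in I}$.
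\end{itemize}
A point $x\in\Rr^d$ is represented by $(x,1)$ in the first model and by $(\eta_j\cdot x-b_j)_{j\in I}$ in the second. In both, $B_t$ is represented by the projection
\[
A_t=\Id-\frac{\hat v_t\,\xi_{i_t}}{\eta_{i_t}\cdot v_t}\qquad\text{onto}\quad E_t=\ker\xi_{i_t}.
\]
Put $A_{t,n}=A_t\cdots A_{n-1}$. If $g(s,w)>0$, then $A_{0,n}\colon E_n\to E_0$ is an isomorphism, with Jacobian $g(s,w)|\xi_{i_0}|/|\xi_{i_n}|$.

For $0<\eps<1/2$ let $h_\eps=-\eps\log\eps-(1-\eps)\log(1-\eps)+\eps\log N$.

\begin{lemma}\label{lem:count}
Fix a model, a state $s$ and $y\in E_0$. Consider the words $w\in J^n$ with $g(s,w)>0$ such that, for all but at most $\eps n$ times $t\in[1,n]$, the vector $y_t=A_{0,t}^{-1}y\in E_t$ satisfies $\xi_j(y_t)>0$ for all $j\in J\setminus\{i_t\}$. There are at most $e^{h_\eps n}$ such words.
\end{lemma}

\begin{proof}
The letters before time $t$ determine the oriented line $y_{t-1}+\Rr\hat v_{t-1}$. At a time $t$ that is not exceptional, $\xi_{i_t}$ decreases along this line and vanishes before every other decreasing $\xi_j$. This determines $i_t$. So $w$ is determined by the exceptional times and the letters at those times. The number of choices is at most $\sum_{k\le\eps n}\binom nkN^k\le e^{h_\eps n}$.
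\end{proof}

\subsection{Stratifications}
A chain may lie on the boundary of the facets. The following notion records the successive directions from which true orbits approach it.

\begin{defn}
Let $\mu$ be non-grazing, and trapped or free. A \emph{stratification of length $l$} of $\mu$ consists of random flags $0=G^0_t\subsetneq\dots\subsetneq G_t^l=E_t$ and nonzero classes $z^a_t\in G_t^a/G_t^{a-1}$, $1\le a\le l$, defined on an extension of $(\Sigma,\mu)$, such that
\begin{itemize}
\item[(S1)] $A_tG^a_{t+1}=G^a_t$ and $A_tz^a_{t+1}=z^a_t$, and the process formed by the letters, the flags and the directions $z_t^a/|z_t^a|$ is stationary and ergodic;
\item[(S2)] for every $t$ and $j\in J\setminus\{i_t\}$, there is $a$ such that $\xi_j$ vanishes on $G_t^{a-1}$ and $\xi_j(z^a_t)>0$;
\item[(S3)] the flag at time $0$ takes countably many values;
\item[(S4)] if $\mu$ is free, then $z^1_t$ is a positive multiple of $(x_t,1)$.
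\end{itemize}
\end{defn}

If $\mu$ is free and $l=1$, then $x_0\in F^\circ_{i_0}$ almost surely.

\begin{theorem}\label{thm:criterion}
Suppose that every non-grazing ergodic measure on $\Sigma$ is trapped or free, and has a stratification. Then every pair in $\KK$ close enough to $(P,f)$ satisfies Condition~(T).
\end{theorem}

The main step is a Ruelle inequality that is strict for singular measures.

\begin{lemma}\label{lem:ruelle}
If $\mu$ has a stratification of length $l$, then $\pp(\mu)\le0$. The inequality is strict if $\mu$ is trapped or $l\ge2$.
\end{lemma}

\begin{proof}
There is $K\ge1$ such that $\|A_{t,n}|_{E_n}\|\le K$ for all $t\le n$. In the conical model this is Lemma~\ref{lem:nonexp}. In the affine model we also use $A_{t,n}(x_n,1)=(x_t,1)$. The same bound holds on the quotients $G^a_n/G_n^{a-1}$, with their Euclidean norms. Normalize $|z^a_0|=1$. Then $|z_t^a|\ge1/K$ for $t\ge0$, so almost surely
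\begin{equation}\label{eq:gain}
\prod_{a=1}^l|z^a_n|\ge K^{-l}e^{\chi n}\quad\text{for all large }n
\end{equation}
with $\chi=0$. If $\mu$ is trapped, then $|z_n^1|$ grows exponentially by Lemma~\ref{lem:exponent}. Suppose that $\mu$ is free and $l\ge2$. Subtracting a multiple of $(x_n,1)\in G_n^1$, we can represent $z_n^2$ by a vector of height zero and norm at most $C|z_n^2|$. So $1\le C\|L_{0,n}\|\,|z_n^2|$. In these two cases, \eqref{eq:gain} holds with some $\chi>0$. We show that $\pp(\mu)\le-\chi$.

Fix $\eps$. Call a time $t$ \emph{good} if (S2) holds at $t$ with $\xi_j(z_t^a)>\delta|z_t^a|$ for all $j$. Choose $\delta\in(0,1)$ so that $0$ is good with probability greater than $1-\eps$. Let $\Omega_n$ be the event that \eqref{eq:gain} holds at time $n$, that at most $\eps n$ times in $[1,n]$ are not good, and that the flag at time $0$ lies in a fixed finite set. By (S3) and the ergodic theorem, we can choose this set so that $\Omega_n$ has probability at least $1-\eps$ for all large $n$.

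Fix the past $(i_t)_{t\le0}$, and with it the state $s=(i_0,v_0)$. Fix also the flag at time $0$. For each word $w=(i_1,\dots,i_n)$ that occurs in $\Omega_n$ with these data, choose one outcome realizing it. Put $r=\delta/(1+\max_j|\xi_j|)$. Let $T^a\subset G^a_n/G^{a-1}_n$ be the convex hull of the points $\pm rz_n^a$ and the ball of radius $r/K^2$ about $0$. Define
\[
Q_w=\prod_{a=1}^l\bigl(z_0^a+A_{0,n}T^a\bigr)\subset\prod_{a=1}^lG^a_0/G_0^{a-1}.
\]
The set $A_{t,n}T^a$ lies in the ball of radius $r|z_t^a|$. In particular, all $Q_w$ lie in a fixed bounded set. The volume of $T^a$ is at least $|z^a_n|/C$, and the Jacobians on the quotients multiply to the Jacobian on $E_n$. Hence
\[
\operatorname{vol}Q_w\ge C^{-1}g(s,w)\,e^{\chi n},
\]
where $C$ depends on $\delta$ but not on $n$.

Let $(y^1,\dots,y^l)$ be a point of the product. Choose representatives $\tilde y^a\in G_0^a$, and put $y=\sum_a\varsigma^a\tilde y^a$ with $\varsigma>0$ small. Suppose that the point lies in $Q_w$, that $t$ is good for $w$, and that $j\in J\setminus\{i_t\}$. For the index $a$ in (S2), the covector $\xi_j$ vanishes on $A_{0,t}^{-1}\tilde y^b$ for $b<a$, and is positive on $A_{0,t}^{-1}\tilde y^a$. So $\xi_j(A_{0,t}^{-1}y)>0$. One $\varsigma$ serves for all the finitely many $w$, $t$ and $j$. By Lemma~\ref{lem:count}, the point lies in at most $e^{h_\eps n}$ of the sets $Q_w$.

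Comparing volumes, and summing over the finitely many flags, we conclude that the words occurring in $\Omega_n$ with a given past have total weight at most $Ce^{(h_\eps-\chi)n}$. All words together have weight at most $CN^n$. Now
\[
n\,\pp(\mu)=\int\log\frac{g(s,w)}{\mu(w\mid\text{past})}\,d\mu .
\]
Split the integral according to whether $w$ has positive conditional probability of occurring in $\Omega_n$, given the past. This event has probability $q_n\ge1-\eps$. Jensen's inequality on each part gives
\[
n\,\pp(\mu)\le q_n(h_\eps-\chi)n+(1-q_n)\,n\log N+C .
\]
Thus $\pp(\mu)\le h_\eps-(1-\eps)\chi+\eps\log N$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that the conclusion fails. Then for each $n$ there are pairs in $\KK$ converging to $(P,f)$, with states $s_k$ and convex sets $D_k$ such that $|D_k|\to0$ and $W_n(s_k,D_k)>1/2$. Along a subsequence, the states converge, the set of words counted is constant, and $D_k$ converges to a convex set of zero volume.

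We thus obtain a state $s_n=(i_0,v_0)$, an affine hyperplane $Z_n$ of $H_{i_0}$, and a set $\WW_n$ of words of length $n$ and positive weight, with the following properties. The total weight of $\WW_n$ is at least $1/2$. For each $w\in\WW_n$, the word $i_0w$ is persistent and has a finite chain $x_0,\dots,x_n$ with $x_0\in Z_n$.

Choose $w\in\WW_n$ at random, with probability $\pi_n(w)$ proportional to $g(s_n,w)$. Extend $(i_t,v_t,x_t)_{0\le t\le n}$ arbitrarily to a point of the compact space $(\{1,\dots,N\}\times\Ss^{d-1}\times P)^\Zz$. Let $\hat\mu_n$ be the average of the first $n$ shifts of its distribution. Along a subsequence, $\hat\mu_n$ converges to an invariant measure $\hat\mu$. It is carried by sequences of $\Sigma$ with their velocities and chains. Let $\mu$ be its projection to $\Sigma$. The Shannon entropy of $\pi_n$ satisfies
\[
H(\pi_n)+\sum_w\pi_n(w)\log g(s_n,w)=\log\sum_{w\in\WW_n}g(s_n,w)\ge-\log2 .
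\]
By Misiurewicz's argument~\cite[proof of Theorem~9.10]{Walters}, $h(\mu)\ge\limsup H(\pi_n)/n$ along the subsequence. Since $\varphi$ is upper semicontinuous, $\pp(\mu)\ge0$. By Lemma~\ref{lem:ruelle}, almost every ergodic component of $\mu$ has zero pressure, is free, and has a stratification of length $1$. Hence, $\hat\mu$-almost surely, $x_0\in F^\circ_{i_0}$ and $\|L_{0,k}\|\to0$.

We measure $\|L_{t,k}\|$ with the norms of Lemma~\ref{lem:nonexp}. Choose $k$ so that $\hat\mu(\|L_{0,k}\|\ge1/2)<1/8$, and let $\chi=(\log2)/2k$. Choose $\eps$ with $h_\eps<\chi$. Then choose $\delta$ so that
\[
\hat\mu\Bigl(\min_{j\neq i_0}\xi_j(x_0,1)\le\delta\Bigr)<\eps/4 .
\]
Both events are closed. So for large $n$ in the subsequence, Markov's inequality shows that each of the following holds with $\pi_n$-probability at least $3/4$:
\begin{itemize}
\item $\|L_{t,t+k}\|\ge1/2$ for at most $n/2$ times $t\le n-k$, which implies $\|L_{0,n}\|\le2e^{-\chi n}$;
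\item $\min_{j\ne i_t}\xi_j(x_t,1)>\delta$ for all but at most $\eps n$ times $t\in[1,n]$.
\end{itemize}
The words with both properties have total weight at least $1/4$.

For such a word, let $Q_w\subset H_{i_0}$ be the image under $B_{0,n}$ of the ball of radius $c\delta$ about $x_n$. Its volume is $g(s_n,w)$ times a constant. The image of that ball under $B_{t,n}$ stays within $\delta$ of $x_t$. So by Lemma~\ref{lem:count}, no point lies in more than $e^{h_\eps n}$ of the sets $Q_w$. They all lie within $Ce^{-\chi n}$ of $Z_n\cap F_{i_0}$, so their union has volume at most $Ce^{-\chi n}$. Therefore $1/4\le Ce^{(h_\eps-\chi)n}$, which is false for large $n$.
\end{proof}

\section{Slap Maps}\label{sec:slap}

Let $P$ have no surrounded section, and take $f=0$ and $\KK=\{(P,0)\}$. Then $v_t=\eta_{i_t}$, and every subword of a sequence in $\Sigma$ is the itinerary of a true orbit segment of $\psi_P$. The map $A_t\colon E_{t+1}\to E_t$ is an isomorphism that depends only on $i_t$ and $i_{t+1}$.

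\begin{lemma}\label{lem:dichotomy}
Every ergodic measure on $\Sigma$ is trapped or free.
\end{lemma}

\begin{proof}
Let $I$ be the alphabet. Take a sequence in $\Sigma\cap I^\Zz$ in which every letter of $I$ occurs at infinitely many positive times, and a chain for it. We have $x_{t+1}-x_t=\tau_t\eta_{i_t}$ with $\tau_t\ge0$.

Suppose that the origin is not in the convex hull of the $\eta_i$, $i\in I$. Then some vector $e$ has $e\cdot\eta_i>0$ for all $i\in I$. As $P$ is bounded, $\sum_{t\ge0}\tau_t<\infty$. So $x_t$ converges to a point lying in every $H_i$, $i\in I$, and the measure is trapped.

Otherwise, note that $x_0+V_I$ contains the chain, and so meets all facets $F_i$, $i\in I$. Since there is no surrounded section, $V_I=\Rr^d$.
\end{proof}

\begin{lemma}\label{lem:strat}
Every ergodic measure $\mu$ on $\Sigma$ has a stratification.
\end{lemma}

\begin{proof}
A vector $z\in E_t$ has a two-sided orbit $(z_k)_{k\in\Zz}$, defined by $z_t=z$ and $A_kz_{k+1}=z_k$. We construct $z^a$ and $G^a$ by induction, starting from $G^0=0$. Suppose that $G^{a-1}_t\ne E_t$ has been constructed on an ergodic extension of $\mu$. Call a pair $(k,j)$, with $j\in J\setminus\{i_k\}$, \emph{active} if $\xi_j$ vanishes on $G_k^{a-1}$.

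Let $Y_t$ be the set of unit vectors in $E_t/G_t^{a-1}$ whose orbit satisfies $\xi_j(z_k)\ge0$ for all active $(k,j)$. Any nonempty finite set of these inequalities is satisfied strictly by the vector representing a true orbit segment, and the class of this vector is therefore nonzero. By compactness, $Y_t$ is not empty.

The sets $Y_t$ form a measurable bundle of nonempty compact sets, which the normalized maps $A_t$ carry homeomorphically to one another. Such a bundle has an invariant probability projecting to the given measure on the base, by the Krylov--Bogolyubov argument~\cite[Section~1.6]{Arnold}. An ergodic component of it gives an extension on which the orbit $z^a_t$ is defined. If $\mu$ is free and $a=1$, we simply take $z_t^1=(x_t,1)$.

Let $G_t^a$ be the space of all $z\in E_t$ whose orbit satisfies $\xi_j(z_k)=0$ for every active $(k,j)$ with $\xi_j(z_k^a)=0$. This space contains $G_t^{a-1}$ and the representatives of $z_t^a$. It is equivariant, so its dimension is almost surely constant. It is cut out by finitely many covectors, each of which is some $\xi_j$ transported along a finite word. So it takes only countably many values.

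For each active $(k,j)$, either $\xi_j(z^a_k)>0$ or $\xi_j$ vanishes on $G^a_k$. The dimension increases at every step, so $G^l_t=E_t$ for some $l$. No $\xi_j$ with $j\ne i_t$ vanishes on $E_t$, and (S2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slap}]
By Lemmas~\ref{lem:dichotomy} and~\ref{lem:strat} and Theorem~\ref{thm:criterion}, the pair $(P,0)$ satisfies Condition~(T). Apply Theorem~\ref{thm:T}. Invariant measures are carried by the finitely many beams $F_i^\circ\times\{\eta_i\}$. So the SRB measures are the acip's of $\psi_P$, and their densities are bounded.
\end{proof}

\section{Typical Polytopes}\label{sec:generic}

For other laws, true orbits have only approximately the velocities $v_t$, and the proof of Lemma~\ref{lem:strat} breaks down. We show instead that for almost all parameters there are stratifications of length $1$.

For Theorem~\ref{thm:analytic}, the parameter space is $\Lambda=\Lambda_0$, and we use the analytic extension of $f$. The functions $\cos f(\theta)$ and $\rho(\theta)$ are then even, $2\pi$-periodic and analytic, and so are analytic functions of $\cos\theta$. Hence $R_iv$ is analytic in $(\eta_i,v)$ everywhere. For Theorem~\ref{thm:linear}, we take $\Lambda=\Lambda_0\times(0,1/3)$ and the extension
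\begin{equation}\label{eq:ext}
f_\lambda(\theta)=\lambda\min\{\theta,3(\pi-\theta)\}.
\end{equation}
In both settings, $R_iv$ is analytic in $v$ and in the parameter $p\in\Lambda$ as long as the incidence angle is less than $3\pi/4$.

Let $\KK$ be the class of all pairs. After discarding a closed null set of parameters, any $d$ normals are independent and no $d+1$ hyperplanes have a common point. Then an ergodic measure is trapped if $|I|\le d$, and free otherwise. In the trapped case $\Ee=\Rr^I$.

Let $\mu$ be a non-grazing ergodic measure on $\Sigma$. If it is free, put $z_t=(x_t,1)$. If it is trapped, normalize the vectors $(\eta_j\cdot x-b_j)_{j\in I}$ along the approximating orbit segments and pass to the limit. Over each sequence in $\Sigma\cap I^\Zz$, this gives unit vectors $u_t\in E_t$ with nonnegative entries, such that $A_tu_{t+1}$ is a nonnegative multiple of $u_t$. Such sequences form a compact invariant set, so $\mu$ lifts to an ergodic measure on it. As $\mu$ is non-grazing, we can rescale the $u_t$ to vectors $z_t$ with $A_tz_{t+1}=z_t$.

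In both cases $(z_t)$ is a stratification of length $1$, unless
\begin{equation}\label{eq:sing}
\xi_j(z_0)=0\ \text{ for some }j\in J\setminus\{i_0\},\ \text{ with positive probability.}
\end{equation}
By Theorems~\ref{thm:criterion} and~\ref{thm:T}, it suffices to exclude~\eqref{eq:sing} for almost every parameter. Indeed, Condition~(T) then holds on a neighborhood of almost every parameter.

\subsection{Reduction to periodic words}
Let $w=(i_0,\dots,i_{n-1})$ be a word with set of letters $I$, where $|I|\ge2$, and let $j\neq i_0$. For any $p\in\Lambda$, whether or not it defines a polytope, repeat $w$ periodically and let $A=A_{0,n}$ be the matrix given by its periodic velocities. Define $\Delta_{w,j}(p)$ as follows.
\begin{itemize}
\item If $|I|>d$, we use the affine model. Append the row $\xi_j$ to $A-\Id$, and let $\Delta_{w,j}$ be the sum of the squares of the maximal minors. It vanishes exactly when $A$ fixes a nonzero vector of $\ker\xi_j$.
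\item If $|I|\le d$, we require $j\in I$ and work in $\Rr^I$. Let
\[
\Delta_{w,j}=\det(\xi_{i_0},\xi_j,\xi_jA,\dots,\xi_jA^{|I|-2}).
\]
It vanishes if $\ker\xi_{i_0}\cap\ker\xi_j$ contains a nonzero $A$-invariant subspace.
\end{itemize}

\begin{proposition}\label{prop:reduction}
For almost every parameter $p$ the following holds. If some non-grazing ergodic measure satisfies~\eqref{eq:sing}, then some $\Delta_{w,j}$ vanishes on a neighborhood of $p$. Moreover, the periodic incidence angles of $w$ at $p$ are less than $\pi/2+1/20$.
\end{proposition}

There are uncountably many measures, so we first single out a countable family of submanifolds. Fix finitely many analytic vector fields $X_\alpha$ that span every tangent space of $\Lambda\times\Ss^{d-1}$. Consider the entries of the $\xi_i$ and of the matrices $A_t$, in all models, as functions of $(p,v_{t-1})$. Let $\RR$ be the family generated from these and the integers by sums, products, the derivatives $X_\alpha$, and composition with the maps $(p,v)\mapsto(p,R_iv)$. Here each $R_i$ is used only at incidence angles less than $3\pi/4$. So $\RR$ is a countable family of analytic functions, each defined on an open subset of $\Lambda\times\Ss^{d-1}$.

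For a tuple $\Psi=(\Psi_1,\dots,\Psi_k)$ from $\RR$, with $k\ge0$, let $Z_\Psi$ be the manifold where $\Psi=0$ and $d\Psi$ has rank $k$. By Sard's theorem, almost every $p$ is a regular value of all the projections $Z_\Psi\to\Lambda$. Fix such a $p$.

\begin{lemma}\label{lem:germ}
Let $\nu$ be a nonzero finite measure on $\Ss^{d-1}$. There are a tuple $\Psi$ and a set of positive $\nu$-measure of points $y$ with the following property: $(p,y)\in Z_\Psi$, and every function in $\RR$ that vanishes at $(p,y)$ vanishes on a neighborhood of $(p,y)$ in $Z_\Psi$.
\end{lemma}

\begin{proof}
Choose $\Psi$ with $k$ maximal such that $\nu\{y:(p,y)\in Z_\Psi\}>0$. For indices $\alpha_0,\dots,\alpha_k$, the operator
\[
\Xi\mapsto\det\bigl(X_{\alpha_r}\Psi_1,\dots,X_{\alpha_r}\Psi_k,X_{\alpha_r}\Xi\bigr)_{0\le r\le k}
\]
is an analytic vector field that preserves $\RR$. These fields are tangent to $Z_\Psi$ and span its tangent spaces.

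Suppose that $\Xi\in\RR$ vanishes at $(p,y)\in Z_\Psi$, but not identically near this point in $Z_\Psi$. By analyticity, some product of these fields applied to $\Xi$ is nonzero at $(p,y)$. Take a shortest such product, and let $\Xi'$ be the result of omitting the field applied last. Then $(p,y)\in Z_{(\Psi,\Xi')}$. There are countably many $\Xi'$, so by the maximality of $k$ such points $y$ form a $\nu$-null set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Choose $i\ne j$ such that $i_0=i$ and $\xi_j(z_0)=0$ with positive probability. Call a time $t$ \emph{marked} if $i_t=i$ and $\xi_j(z_t)=0$. Put
\[
Y_t=\{z\in E_t:\ \xi_j(A_{k,t}z)=0\text{ for all marked }k\le t\}.
\]
This space contains $z_t$, and $A_t$ maps $Y_{t+1}$ injectively into $Y_t$. By stationarity and ergodicity, $\dim Y_t$ is almost surely a constant $e\ge1$, and $A_tY_{t+1}=Y_t$.

Finitely many marked times suffice to define $Y_0$. So there are $T$ and an event $\GG$ of positive probability on which $0$ is marked, the letters and marks in $[-T,0]$ are prescribed, and these marks define $Y_0$. On $\GG$ we have $Y_0=\ker\Gamma(p,y)$, where $y=v_{-T-1}$ and $\Gamma$ is a fixed matrix with entries in $\RR$. Its rows are $\xi_i$ and the $\xi_jA_{k,0}$, for the marked $k\in[-T,0]$.

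Apply Lemma~\ref{lem:germ} to the distribution of $y$ on $\GG$. Write $Z=Z_\Psi$, and restrict $\GG$ to the outcomes where $y$ has the property in that lemma. Let $y_0$ be a value of $y$ on $\GG$ that lies in the support of its distribution. Let $Z_0$ be a connected open neighborhood of $y_0$ in the manifold $\{y:(p,y)\in Z\}$, of diameter less than $1/20$. Choose a closed ball $O$ about $y_0$, of radius $r$, so small that
\begin{itemize}
\item[(a)] $\Psi(p,\cdot)$ is defined on $O$, and its zeros in $O$ lie in $Z_0$;
\item[(b)] near $\{p\}\times O$ we have $\dim\ker\Gamma\le e$, and in the affine model the vectors of height zero in $\ker\Gamma$ form a space of dimension less than $e$.
\end{itemize}
This is possible because the conditions in (b) are open and hold at $(p,y_0)$.

By Poincar\'e recurrence, there are an outcome and a time $n>T$ such that the outcome and its $n$-th shift both lie in $\GG\cap\{\operatorname{dist}(y,y_0)<r/2\}$. We can take $n$ so large that $\kappa^n\pi<r/2$ and all letters of $I$ occur in $w=(i_0,\dots,i_{n-1})$. Keep the letters of this outcome fixed, and regard
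\[
R=R_{i_{n-T-1}}\circ\dots\circ R_{i_{-T}}\qquad\text{and}\qquad A=A_{0,n}
\]
as functions of the parameter and of the velocity at time $-T-1$. Then $R(p,\cdot)$ maps the whole sphere into the interior of $O$. At the point $(p,y)$ of our outcome, $A$ maps $\ker(\Gamma\circ R)$ onto $\ker\Gamma$. So at this point
\begin{equation}\label{eq:minors}
\Psi\circ R=0,\qquad\dim\ker\Gamma\ge e,\qquad\dim\bigl(\ker(\Gamma\circ R)\cap\ker(\Gamma A)\bigr)\ge e .
\end{equation}
These conditions say that finitely many functions in $\RR$ vanish.

Since reflections are contractions, any initial velocity in $Z_0$ gives incidence angles less than $\pi/2+1/20$ along our letters. So these functions are analytic near $\{p\}\times Z_0$. By Lemma~\ref{lem:germ} and the connectedness of $Z_0$, the conditions~\eqref{eq:minors} hold on a neighborhood of $\{p\}\times Z_0$ in $Z$. By (a), the contraction $R(p,\cdot)$ maps the compact set $Z_0\cap O$ into itself. Hence its fixed point $y_*$ lies in $Z_0$.

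Take a small closed ball $O_*\subset O$ about $y_*$, and let $p'$ be close to $p$. The set $\{y\in O_*:(p',y)\in Z\}$ is compact. It is nonempty because $p$ is a regular value, and $R(p',\cdot)$ maps it into itself by~\eqref{eq:minors}. So it contains the fixed point $y_*(p')$ of $R(p',\cdot)$.

By~\eqref{eq:minors} and (b), the space $Y=\ker\Gamma(p',y_*(p'))$ has dimension $e$ and is invariant under $A$. It lies in $\ker\xi_i\cap\ker\xi_j$. The letters in $[n-T,n]$ repeat those in $[-T,0]$, so $A$ is the matrix of the periodic word $w$ at $p'$. In the conical model, this gives $\Delta_{w,j}(p')=0$. In the affine model, (b) shows that $Y$ contains vectors of height $1$. They form an affine subspace, which $A$ contracts into itself by Lemma~\ref{lem:nonexp}. So $A$ has a fixed point there, and again $\Delta_{w,j}(p')=0$. The bound on the periodic incidence angles holds because $y_*\in Z_0$.
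\end{proof}

\subsection{Analytic laws}

\begin{lemma}\label{lem:nondeg}
For an analytic law, every $\Delta_{w,j}$ is analytic on $\Lambda_0$ and not identically zero.
\end{lemma}

\begin{proof}
The periodic velocities are fixed points of analytic contractions, so they depend analytically on $p$. To find a parameter with $\Delta_{w,j}\ne0$, we make all normals nearly equal. Let $k=\min(|I|,d)-1$. Given $u_i\in\Rr^k\subset\Rr^{d-1}$ and $q_i\in\Rr$, put
\[
\eta_i=\frac{(\eps u_i,1)}{\sqrt{1+\eps^2|u_i|^2}},\qquad b_i=\frac{-q_i}{\sqrt{1+\eps^2|u_i|^2}} .
\]
We write $u^1,\dots,u^k$ for the coordinates of $u_i$, viewed as functions of $i$. Times $t$ are taken modulo $n$.

At $\eps=0$ all periodic velocities equal $(0,1)$, since $f(\pi)=0$. Let $\sigma=\rho(\pi)=-f'(\pi)\in(-1,1)$. By~\eqref{eq:R}, $v_t=(\eps a_t,1)+O(\eps^2)$, where $a_t$ is the periodic solution of
\begin{equation}\label{eq:rec}
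a_t=\sigma a_{t-1}+(1-\sigma)u_{i_t}.
\end{equation}
For $\alpha,\beta\in\Rr^I$, let $a_t^\alpha$ be the periodic solution of~\eqref{eq:rec} with $\alpha$ in place of $u$, and put
\[
\Theta(\alpha,\beta)=\sum_ta^\alpha_t\,(\beta_{i_t}-\beta_{i_{t+1}}).
\]
This form vanishes if either argument is constant, so it is defined on $V=\Rr^I/\{\text{constants}\}$. Expressing $\alpha_{i_t}$ through~\eqref{eq:rec} and summing by parts gives
\[
\Theta(\alpha,\alpha)=\frac{1+\sigma}{2(1-\sigma)}\sum_t(a_t^\alpha-a^\alpha_{t-1})^2,
\]
which is positive for $\alpha\neq0$ in $V$.

On each $H_i$ we use the coordinate $z\in\Rr^k$, equal to $\eps$ times the first $k$ coordinates of $x$. (When $k<d-1$, we restrict to the invariant subspace $V_I$.) Put $\beta_i(z)=u_i\cdot z+q_i$. For $x\in H_{i'}$ we have
\begin{equation}\label{eq:slack}
\eta_i\cdot x-b_i=\frac{\beta_i(z)-\beta_{i'}(z)}{\sqrt{1+\eps^2|u_i|^2}} .
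\end{equation}
Hence $B_t$ is the affine map $z\mapsto z-\eps^2(\beta_{i_t}(z)-\beta_{i_{t+1}}(z))\,a_t+O(\eps^3)$. Composing over a period,
\begin{equation}\label{eq:thin}
B_{0,n}(z)=z-\eps^2\bigl(\Theta(u^r,\beta(z))\bigr)_{1\le r\le k}+O(\eps^3),
\end{equation}
where the error is an affine map with coefficients $O(\eps^3)$.

\emph{Case $|I|>d$.} Choose distinct $q_i$. Since $\dim V\ge d$, we can choose $u^1,\dots,u^{d-1}$ independent in $V$ with $\Theta(u^r,q)=0$. The matrix $\Theta(u^r,u^{r'})$ is invertible by positivity. So for small $\eps>0$, the linear part of $B_{0,n}$ fixes no nonzero vector, and the fixed point of $B_{0,n}$ has $z=O(\eps)$. By~\eqref{eq:slack}, the value of $\xi_j$ at this point tends to $q_j-q_{i_0}\neq0$. Hence $\Delta_{w,j}\ne0$.

\emph{Case $|I|\le d$.} Take $q=0$, and let $u^1,\dots,u^k$ be a basis of $V$. We identify $E_0$ with $V$ through $z\mapsto\beta(z)$. Then $\xi_j$ is a positive multiple of $\ell(\beta)=\beta_j-\beta_{i_0}$. By~\eqref{eq:thin}, $\eps^{-2}(\Id-A)$ converges on $E_0$ to
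\[
M\beta=\sum_r\Theta(u^r,\beta)\,u^r .
\]
It suffices to choose the basis so that $\ell,\ell M,\dots,\ell M^{k-1}$ are independent. Write $\ell=\Theta(y_1,\cdot)$. For the symmetric tensor $G=\sum_ru^r\otimes u^r$, let $M_Gy\in V$ be the contraction of $G$ with the covector $\Theta(y,\cdot)$. Then $\Theta(y,M\,\cdot)=\Theta(M_Gy,\cdot)$. So we need $y_1$ to be a cyclic vector of $M_G$.

This is the nonvanishing of a polynomial in $G$. The tensors arising from bases are the positive definite ones, and they form an open set. So it is enough to find one symmetric $G$ with this property. Rescale $y_1$, and complete it by Gram--Schmidt to a basis with $\Theta(y_r,y_r)=1$ and $\Theta(y_r,y_{r'})=0$ for $r'>r$. For
\[
G=\sum_{r<k}(y_r\otimes y_{r+1}+y_{r+1}\otimes y_r)
\]
we have $M_Gy_r\in y_{r+1}+\operatorname{span}(y_1,\dots,y_r)$ for $r<k$. Hence $y_1$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
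Since $\Lambda_0$ is connected, no $\Delta_{w,j}$ vanishes on an open set. By Proposition~\ref{prop:reduction}, for almost every $P$ no non-grazing ergodic measure satisfies~\eqref{eq:sing}. Theorem~\ref{thm:criterion} then gives Condition~(T) for all pairs close to $(P,f)$, and Theorem~\ref{thm:T} applies to them.
\end{proof}

\subsection{The linear law}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $\Delta_{w,j}$ vanishes near a point $(p_0,\lambda_0)$ of $\Lambda_0\times(0,1/3)$, at which the periodic incidence angles of $w$ are less than $\theta_0=\pi/2+1/20$. By Proposition~\ref{prop:reduction}, it suffices to derive a contradiction. We do so by decreasing $\lambda$ to $0$.

For $0<\mu<1$, the function $\sin(\mu\theta)/\sin\theta$ increases on $(0,\pi)$. So for the law~\eqref{eq:ext}, both $|f'_\lambda|$ and $|\rho|$ are at most $\kappa(\lambda)=\sqrt2\sin(3\pi\lambda/4)$. This function is concave on $[0,1/3]$, with value $1$ and slope $3\pi/4$ at $1/3$. Hence $1-\kappa(\lambda)\ge\frac{3\pi}4(\frac13-\lambda)$.

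For $\lambda\in[0,\lambda_0]$, let $D$ be the largest distance between corresponding periodic velocities of $w$ at $(p_0,\lambda)$ and at $(p_0,\lambda_0)$. Then $D\le(\lambda_0-\lambda)\theta_0+\kappa(\lambda)D$, so $D\le4\theta_0/3\pi$. The incidence angles at $(p_0,\lambda)$ are therefore at most
\[
\theta_0\Bigl(1+\frac4{3\pi}\Bigr)<\frac{3\pi}4 .
\]
It follows that $\Delta_{w,j}$ is analytic near $\{p_0\}\times[0,\lambda_0]$, and so vanishes near $(p_0,0)$. At $\lambda=0$ it is the function $\Delta_{w,j}$ of the analytic law $f=0$. This contradicts Lemma~\ref{lem:nondeg}.
\end{proof}

\end{document}
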